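\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\title[Gibbs dynamics for the 1d NLS]{Gibbs dynamics for the one dimensional Schr\"odinger equation with harmonic potential: a proof by Gronwall's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burq, Thomann and Tzvetkov on the construction of Gibbs measures, almost sure global well-posedness and invariance for the nonlinear Schr\"odinger equation on $\R$ with harmonic potential. The Galerkin approximations are shown to converge in probability by one application of Gronwall's lemma in $L^2$. No dispersive estimate and no local Cauchy theory is used. The same argument gives almost sure scattering for the $L^2$ critical and supercritical equations without potential.
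\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to give an elementary proof of the main theorem of Burq, Thomann and Tzvetkov \cite{BTT}, which provides global solutions and invariant Gibbs measures for the nonlinear Schr\"odinger equation (NLS) with harmonic potential. The second is to recover their scattering theorem for the equation without potential from the same argument.

\subsection{The equation with harmonic potential}
Let $H=-\partial_x^2+x^2$, and let $(h_n)_{n\ge0}$ be the orthonormal basis of $L^2(\R)$ formed by the Hermite functions, so that $Hh_n=\lambda_n^2h_n$ with $\lambda_n^2=2n+1$. The space $\cH^s$ is defined by the norm $\|H^{s/2}u\|_{L^2}$. We study
\begin{equation}\label{nls}
i\partial_tu-Hu=\kappa_0|u|^{k-1}u,\qquad u(0)=f,
\end{equation}
either in the defocusing case $\kappa_0=1$ with any real $k\ge3$, or in the focusing case $\kappa_0=-1$ with $k=3$. The datum is distributed according to the law $\mu$ of
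\[
\sum_{n\ge0}\frac{\sqrt2}{\lambda_n}\,g_nh_n,
\]
where the $g_n$ are independent complex Gaussians with mean $0$ and $\E|g_n|^2=1$. Almost surely, $f$ belongs to $\cH^{-\sigma}$ for all $\sigma>0$, but not to $L^2$.

\begin{theo}[\cite{BTT}, for odd integers $k$]\label{main}
In both cases, \eqref{nls} is globally well posed for $\mu$-almost every $f$, and its flow preserves a Gibbs measure which is absolutely continuous with respect to $\mu$.
\end{theo}

The precise statements are Theorems~\ref{thm.measure} and~\ref{thm.flow}. They contain the detailed theorems of \cite[Section~2]{BTT}.

The study of such measures goes back to Lebowitz, Rose and Speer \cite{LRS} and to Bourgain \cite{Bo94}. The proof in \cite{BTT} follows Bourgain's scheme, in which a local Cauchy theory is built first and then iterated with the help of the measure. The local theory is the hard part. It uses bounds on Hermite functions, a functional calculus, Strichartz and smoothing estimates, and multilinear estimates. Burq and Thomann \cite{BT} extended this scheme to non-integer powers in their work on scattering. Dinh and Rougerie \cite{DR} found a softer local theory, valid for general traps, but for the harmonic potential it requires $k<5$. The exact range of powers for which the focusing measure exists was found in \cite{RSTW}.

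We do without a local theory. Although $f\notin L^2$, two Galerkin approximations with the same datum differ by an element of $L^2$. Gronwall's lemma bounds this difference by
\[
\exp\Big(C\int\big(\|u_N\|_{L^\infty}^{k-1}+\|u_L\|_{L^\infty}^{k-1}\big)dt\Big)\times\int\big\|\text{truncation errors}\big\|_{L^2}\,dt .
\]
Each approximation preserves its own Gibbs measure, so both integrals are controlled by Gaussian computations at a fixed time. The first is bounded in probability and the second tends to zero in probability. Hence the product tends to zero in probability. No rate and no exponential moment is needed, and for this reason the size of $k$ plays no role.

Several ingredients come from earlier work. The closest is that of Bourgain \cite{Bo00} and of Bringmann and Staffilani \cite{BS} on the infinite volume limit of the periodic NLS. There, $L^\infty$ bounds obtained from invariance are inserted in a Gronwall estimate for a localized mass. Bourgain and Bulut \cite{BB} used invariance, in place of a fixed point argument, to prove the convergence of Galerkin approximations on the disc. Fixed time bounds are also the input of the existence results, without uniqueness, of \cite{BTT2,AFS}. The use of the Green function of $H$ in place of individual eigenfunctions is as in \cite{DR}. Taming the density by a power of the renormalized mass is a known device, see \cite{OOT} and the end of \cite[Section~3]{BTT}. No result of these papers is used in the proofs below.

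\subsection{Scattering for the equation without potential}
We next consider
\begin{equation}\label{free}
i\partial_\tau U+\partial_x^2U=|U|^{k-1}U,\qquad U(0)=f,\qquad k\ge5 .
\end{equation}

\begin{theo}\label{thm.scat}
Let $0<s<1/2$. For $\mu$-almost every $f$, \eqref{free} has a unique global solution such that
\[
U-e^{i\tau\partial_x^2}f\in C(\R;\cH^s)\cap L^{k-1}_{\rm loc}(\R;L^\infty).
\]
Moreover, there are $g_\pm\in\cH^s$ such that
\[
\big\|U(\tau)-e^{i\tau\partial_x^2}(f+g_\pm)\big\|_{\cH^s}=O(|\tau|^{s-1/2})\quad\text{as }\tau\to\pm\infty .
\]
\end{theo}

Without the rate, this is \cite[Theorem~1.2]{BTT}, and we take from that paper the reduction by the lens transform and the monotonicity of the energy. It was noted in \cite{BT} that the lens transform is not uniformly bounded on $\cH^s$. The statement was corrected there to convergence in $H^s$ for all $s<1/2$, and in $\cH^s$ for some $s>0$. We shall see that the loss is only $|\tau|^s$ and is absorbed by the rate of convergence, so that the weighted statement holds for all $s<1/2$.

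\subsection{Plan of the paper}
Section~\ref{sec.def} defines the measures and states the detailed results. Section~\ref{sec.measure} contains the fixed time estimates and the construction of the measures. The flow is built in Section~\ref{sec.flow}. Its invariance properties and the growth bound are proved in Section~\ref{sec.inv}, and Theorem~\ref{thm.scat} in Section~\ref{sec.scat}.

\section{Hamiltonian setting and Gibbs measures}\label{sec.def}

We regard $\mu$ as a complete probability measure on $\cH^{-1}$ and write $\E$ for integration against it. Convergence and boundedness in probability always refer to $\mu$. We write $\|\cdot\|_r$ for the norm of $L^r(\R)$, and a norm is set to $+\infty$ outside its space. The coordinates of $u=\sum c_nh_n$ are, under $\mu$, independent complex Gaussians with variances $a_n=2/\lambda_n^2$. Put
\[
F(u)=|u|^{k-1}u,\qquad V(u)=\frac{\kappa_0}{k+1}\|u\|_{k+1}^{k+1}.
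\]
The Hamiltonian of \eqref{nls} is $\frac12\|u\|_{\cH^1}^2+V(u)$. We shall often use the inequality
\begin{equation}\label{lip}
|F(z)-F(z')|\le k\big(|z|^{k-1}+|z'|^{k-1}\big)|z-z'|,\qquad z,z'\in\C .
\end{equation}

Let $S_Nh_n=\chi_{N,n}h_n$, where $\chi_{N,n}\in[-1,1]$ vanishes for $n>N$ and tends to $1$ as $N\to\infty$. The sharp spectral projectors and the smooth cut-offs of \cite{BTT} are both allowed. Set
\[
V_N(u)=V(S_Nu),\qquad M_N(u)=\sum_{n\le N}\big(|c_n|^2-a_n\big),\qquad W_N=V_N+M_N^4 .
\]
Since $\sum a_n^2<\infty$, the sums of independent variables $M_N$ converge almost surely. Their limit $M$ is the renormalized mass, and we put $W=V+M^4$. Finally, let $\zeta\equiv1$ in the defocusing case, and let $\zeta\ge0$ be continuous with compact support in the focusing case.

\begin{theo}\label{thm.measure}
The function $W$ is almost surely finite. For every $1\le p<\infty$,
\[
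e^{-W_N}\to e^{-W}\quad\text{and}\quad\zeta(M_N)e^{-V_N}\to\zeta(M)e^{-V}\quad\text{in }L^p(\mu).
\]
\end{theo}

We can thus define two finite measures
\[
d\rho=\zeta(M)e^{-V}d\mu,\qquad d\rho_*=e^{-W}d\mu .
\]
The first is the Gibbs measure of \cite{BTT}. It is the limit in total variation of $\zeta(M_N)e^{-V_N}d\mu$, and it is nonzero if $\zeta>0$ on a large enough interval. The second has the advantage of being equivalent to $\mu$ in both cases.

To treat both theorems of the introduction at once, we allow a time dependent coefficient.

\begin{defi}\label{def.sol}
Let $I\ni0$ be an interval and let $b:I\to[-1,1]$ be continuous. A \emph{solution} on $I$ of
\begin{equation}\label{nlsb}
i\partial_tu-Hu=b(t)F(u),\qquad u(0)=f,
\end{equation}
is a function $u\in C(I;\cH^{-1})$ such that $\|u\|_\infty^{k-1}+\|F(u)\|_2\in L^1_{\rm loc}(I)$ and
\begin{equation}\label{duhamel}
u(t)=e^{-itH}f-i\int_0^te^{-i(t-t')H}b(t')F(u(t'))\,dt' .
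\end{equation}
\end{defi}

Equation \eqref{nls} is the case $b\equiv\kappa_0$. Let $\Sigma$ be the set of $f\in\cH^{-1}$ for which it has a solution on $\R$.

\begin{theo}\label{thm.flow}
\begin{enumerate}
\item[(i)] Solutions are unique, $\mu(\Sigma)=1$, and the solution maps $\Phi(t)$ form a group of bijections of $\Sigma$.
\item[(ii)] For $\mu$-almost every $f$, all $0<s<1/2$ and all $T>0$,
\[
\Phi(t)f-e^{-itH}f\in X_T:=C([-T,T];\cH^s)\cap L^{k-1}([-T,T];L^\infty),
\]
and $\Phi(t)f$ is the only distributional solution of \eqref{nls} in $e^{-itH}f+X_T$.
\item[(iii)] For every measurable $A\subset\Sigma$ and every $t\in\R$, we have $\rho(\Phi(t)A)=\rho(A)$ and $\rho_*(\Phi(t)A)=\rho_*(A)$.
\item[(iv)] For every $\sigma>0$ and $p\ge2$ there is a function $\Lambda$, with $\mu(\Lambda>\lambda)\le Ce^{-c\lambda^2}$ for all $\lambda>0$, such that
\[
\|\Phi(t)f\|_{\cH^{-\sigma}}\le\Lambda(f)+2\ln^{1/p}(1+|t|),\qquad f\in\Sigma,\ t\in\R .
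\]
\end{enumerate}
\end{theo}

The statement of \cite{BTT} has $p=2$ in (iv), and $s<1/3$ in (ii) when $k=3$. To have (ii), and the finiteness of $\Lambda$ for all $\sigma$, at every point of the set of data as in that statement, one removes a null set from $\Sigma$.

\section{Proof of Theorem~\ref{thm.measure}}\label{sec.measure}

\subsection{Estimates at a fixed time}
For $0<s<1$, put
\[
[g]_{s,p}^p=\iint_{|x-y|\le1}\frac{|g(x)-g(y)|^p}{|x-y|^{1+sp}}\,dx\,dy .
\]
We use the fractional Sobolev embedding \cite{DPV} and the usual description of $\cH^s$ as $H^s\cap\jap{x}^{-s}L^2$ \cite{DG}, in the form
\begin{equation}\label{sob}
\begin{aligned}
\|g\|_\infty&\le C\big(\|g\|_p+[g]_{s,p}\big)\qquad\text{if }sp>1,\\
\|g\|_{\cH^s}&\le C\big(\|\jap{x}^sg\|_2+[g]_{s,2}\big).
\end{aligned}
\end{equation}

\begin{lemm}\label{lem.gauss}
Let $2<r<\infty$, $1\le p<\infty$ and $0<s<1/2$.
\begin{enumerate}
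\item[(i)] $S_Nu\to u$ in $L^p(\mu;L^r)$, and $\mu(\|u\|_r>\lambda)\le Ce^{-c\lambda^2}$.
\item[(ii)] The functions $\|u\|_\infty$ and $\|F(u)\|_{\cH^s}$ belong to $L^p(\mu)$.
\item[(iii)] The error $e_N(u)=S_NF(S_Nu)-F(u)$ tends to $0$ in $L^2(\mu;L^2)$.
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume that $p>\max(r,8)$. Let $h\in\cH^1$. Integrating $(|h|^2)'$ from $x$ to $+\infty$ if $x\ge0$, and to $-\infty$ otherwise, we get
\[
\jap{x}|h(x)|^2\le2\|\jap{\cdot}h\|_2\|h'\|_2\le2\|h\|_{\cH^1}^2 .
\]
Also $|h(x)-h(y)|^2\le|x-y|\,\|h\|_{\cH^1}^2$. Since $(h_n/\lambda_n)$ is an orthonormal basis of $\cH^1$, these two bounds on linear forms mean that
\begin{equation}\label{green}
\sum_na_nh_n(x)^2\le\frac4{\jap{x}},\qquad\sum_na_n|h_n(x)-h_n(y)|^2\le2|x-y| .
\end{equation}

(i) The $L^p$ norm of a centered Gaussian is at most $C\sqrt p$ times its $L^2$ norm. By Minkowski's inequality, for a finitely supported real sequence $(\theta_n)$,
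\begin{equation}\label{mink}
\Big\|\sum\theta_nc_nh_n\Big\|_{L^p(\mu;L^r)}\le C\sqrt p\,\Big\|\Big(\sum\theta_n^2a_nh_n^2\Big)^{1/2}\Big\|_r .
\end{equation}
Take $\theta_n=\chi_{N,n}-\chi_{L,n}$. As $\jap{x}^{-1/2}\in L^r$, \eqref{green} and dominated convergence show that $S_Nu$ is Cauchy in $L^p(\mu;L^r)$. Its limit is $u$, because $S_Nu\to u$ in $\cH^{-1}$. Taking $\theta_n=\chi_{N,n}$, we get $\|u\|_{L^p(\mu;L^r)}\le C_r\sqrt p$. The tail bound follows from Markov's inequality with $p$ a small multiple of $\lambda^2$.

(ii) By \eqref{green}, (i) and Fatou's lemma, for almost all $x$ and $y$,
\begin{equation}\label{point}
\|u(x)\|_{L^p(\mu)}\le C_p\jap{x}^{-1/2},\qquad\|u(x)-u(y)\|_{L^p(\mu)}\le C_p|x-y|^{1/2}.
\end{equation}
For $|x-y|\le1$, a geometric mean gives $\|u(x)-u(y)\|_{L^p(\mu)}\le C\jap{x}^{-1/4}|x-y|^{1/4}$. Therefore
\[
\E\,[u]_{1/8,p}^p\le C\iint_{|x-y|\le1}\jap{x}^{-p/4}|x-y|^{p/8-1}\,dx\,dy<\infty,
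\]
and $\E\|u\|_\infty^p<\infty$ by \eqref{sob}. Next, \eqref{lip}, \eqref{point} and H\"older's inequality give, for $|x-y|\le1$,
\[
\|F(u(x))\|_{L^p(\mu)}^2\le C\jap{x}^{-k},\qquad\|F(u(x))-F(u(y))\|_{L^p(\mu)}^2\le C\jap{x}^{1-k}|x-y| .
\]
By \eqref{sob} and Minkowski's inequality,
\[
\|F(u)\|_{L^p(\mu;\cH^s)}^2\le C\int\jap{x}^{2s-k}dx+C\iint_{|x-y|\le1}\frac{\jap{x}^{1-k}}{|x-y|^{2s}}\,dx\,dy .
\]
This is finite because $k\ge3$ and $2s<1$.

(iii) Write $e_N(u)=S_N\big(F(S_Nu)-F(u)\big)+(S_N-1)F(u)$. The first term tends to $0$ by \eqref{lip}, H\"older's inequality and (i) with $r=2k$. The second tends to $0$ by dominated convergence.
\end{proof}

\begin{lemm}\label{lem.mass}
We have $\mu(|M|>\lambda)\le Ce^{-\lambda/4}$. Moreover, for $1<q\le2$, $m>0$, $N\ge0$ and $\theta_n\in[0,1]$,
\begin{equation}\label{laplace}
\E\exp\Big(-m\sum_{n\le N}\theta_n\big(|c_n|^2-a_n\big)\Big)\le\exp(C_qm^q).
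\end{equation}
\end{lemm}

\begin{proof}
The variable $|c_n|^2$ is exponential with mean $a_n\le2$. Hence, for $x=ma_n>-1$,
\[
\E\,e^{-m(|c_n|^2-a_n)}=e^{x-\ln(1+x)} .
\]
For $x\ge0$ we have $x-\ln(1+x)\le\min(x,x^2)\le x^q$. Since $\sum a_n^q<\infty$, \eqref{laplace} follows by independence. For $|x|\le1/2$ we have $x-\ln(1+x)\le x^2$. Taking $m=\pm1/4$ and using Fatou's lemma, we get $\E\,e^{|M|/4}<\infty$.
\end{proof}

\subsection{Integrability of the densities}
We recall the Gaussian concentration inequality \cite{Le}. If $\phi:\C^d\to\R$ is $L$-Lipschitz for the Euclidean norm and $g=(g_0,\dots,g_{d-1})$, then $\phi(g)$ exceeds its mean by $\lambda$ with probability at most $e^{-\lambda^2/(2L^2)}$.

\begin{prop}\label{prop.int}
For every $1\le p<\infty$, we have $\sup_N\E\,e^{-pW_N}<\infty$.
\end{prop}

\begin{proof}
In the defocusing case $W_N\ge0$, so we consider the focusing case. For $m>0$, let $\nu$ be the probability measure proportional to $e^{-mM_N}\mu$. From $-M_N^4\le m^{4/3}-mM_N$ and \eqref{laplace} with $q=4/3$, we obtain
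\begin{equation}\label{tilt}
e^{-M_N^4}\mu\le\exp(Cm^{4/3})\,\nu .
\end{equation}
Under $\nu$, the coordinates $c_0,\dots,c_N$ are independent Gaussians with variances $2/(\lambda_n^2+2m)$. Thus $S_Nu$ has the law of
\[
Tg=\sum_{n\le N}\chi_{N,n}\Big(\frac2{\lambda_n^2+2m}\Big)^{1/2}g_nh_n .
\]
We have $\|Tg\|_2\le m^{-1/2}|g|$ and $\|\partial_xTg\|_2\le\sqrt2\,|g|$. Since $\|h\|_4^4\le2\|h\|_2^3\|h'\|_2$, the map $g\mapsto\|Tg\|_4$ is $Cm^{-3/8}$-Lipschitz. By \eqref{green} and \eqref{mink}, its mean is at most a constant $C_0$ independent of $m$ and $N$. For $\lambda\ge2C_0$, concentration and \eqref{tilt} give
\[
\int_{\{\|S_Nu\|_4>\lambda\}}e^{-M_N^4}\,d\mu\le\exp\big(Cm^{4/3}-cm^{3/4}\lambda^2\big).
\]
With $m=\lambda^3$ the right side is $\exp(C\lambda^4-c\lambda^{17/4})$. It remains to note that $e^{-pW_N}\le e^{-M_N^4}\exp(p\|S_Nu\|_4^4/4)$, and to sum over the sets $\{j<\|S_Nu\|_4\le j+1\}$.
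\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.measure}]
By Lemma~\ref{lem.gauss}(i), $V$ is almost surely finite and $V_N\to V$ in probability. So both sequences in the theorem converge in probability to the stated limits. They are also bounded in every $L^p(\mu)$. For the first, this is Proposition~\ref{prop.int}. The second is at most $1$ in the defocusing case, and at most $Ce^{-W_N}$ in the focusing case. Convergence in $L^p(\mu)$ follows by uniform integrability.
\end{proof}

\section{Global well-posedness}\label{sec.flow}

\subsection{The approximate problem}\label{sec.galerkin}
Consider
\begin{equation}\label{galerkin}
i\partial_tu-Hu=b(t)S_NF(S_Nu),\qquad u(0)=f\in\cH^{-1}.
\end{equation}
The coordinates with $n>N$ are multiplied by $e^{-it\lambda_n^2}$, which preserves their joint Gaussian law. The others solve the Hamiltonian system $i\dot c_n=2\,\partial J_N/\partial\bar c_n$, where
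\[
J_N(t,c)=\frac12\sum_{n\le N}\lambda_n^2|c_n|^2+\frac{b(t)}{k+1}\|S_Nu\|_{k+1}^{k+1}.
\]
This system conserves $M_N$, since $\int F(S_Nu)\overline{S_Nu}\,dx$ is real. Hence \eqref{galerkin} has a solution $\Phi_N(t)f$ on all of $I$, which is continuous in $(t,f)$. By Liouville's theorem, the Lebesgue measure in $(c_0,\dots,c_N)$ is preserved.

If $b\equiv\kappa_0$, then $J_N$ is conserved too. Therefore, for all bounded Borel functions $\psi$ on $\cH^{-1}$ and $\eta$ on $\R$,
\begin{equation}\label{invN}
\E\big[\psi(\Phi_N(t)f)\,\eta(M_N)e^{-W_N}\big]=\E\big[\psi\,\eta(M_N)e^{-W_N}\big].
\end{equation}
To construct solutions we need only the following consequence of \eqref{invN}.

\medskip\noindent
\textbf{Property (P).} \emph{There are a constant $K$ and functions $D_N>0$, converging in $L^1(\mu)$ to a function $D>0$, such that for all $N$, all $t\in I$ and all Borel $\Psi:\cH^{-1}\to[0,\infty]$,}
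\[
\E\big[\Psi(\Phi_N(t)f)D_N(f)\big]\le K\|\Psi\|_{L^2(\mu)} .
\]

\noindent
For $b\equiv\kappa_0$, (P) holds with $D_N=e^{-W_N}$, by \eqref{invN}, the Cauchy--Schwarz inequality and Theorem~\ref{thm.measure}.

\subsection{Existence and uniqueness}
The next lemma is the only deterministic estimate that we use for this purpose.

\begin{lemm}\label{lem.gronwall}
Let $I$ be compact. Let $u_1,u_2$ be as in Definition~\ref{def.sol}, with the same datum $f$, but with $bF(u_j)$ replaced in \eqref{duhamel} by $bF(u_j)+r_j$, where $r_j\in L^1(I;L^2)$. Then
\[
\sup_I\|u_1-u_2\|_2\le\exp\Big(k\int_I\big(\|u_1\|_\infty^{k-1}+\|u_2\|_\infty^{k-1}\big)dt\Big)\int_I\big(\|r_1\|_2+\|r_2\|_2\big)dt .
\]
In particular, solutions of \eqref{nlsb} are unique.
\end{lemm}

\begin{proof}
The terms $e^{-itH}f$ cancel, so $w=u_1-u_2\in C(I;L^2)$. Since $e^{-itH}$ is unitary on $L^2$, \eqref{lip} gives
\[
\|w(t)\|_2\le\int_I\big(\|r_1\|_2+\|r_2\|_2\big)dt'+k\,\Big|\int_0^t\big(\|u_1\|_\infty^{k-1}+\|u_2\|_\infty^{k-1}\big)\|w\|_2\,dt'\Big| .
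\]
We conclude by Gronwall's lemma.
\end{proof}

\begin{prop}\label{prop.exist}
Assume that $I$ is compact and that {\rm(P)} holds. Then for $\mu$-almost every $f$, \eqref{nlsb} has a solution $u$ on $I$, and $F(u)\in L^2(I;\cH^s)$ for all $s<1/2$. Moreover, $\sup_I\|\Phi_N(t)f-u(t)\|_2\to0$ in probability.
\end{prop}

\begin{proof}
\emph{Step 1: convergence.} The function $u_N(t)=\Phi_N(t)f$ solves \eqref{nlsb} up to the error $r_N=b\,e_N(u_N)$. Put
\[
B_N=\int_I\big(\|u_N\|_\infty^{k-1}+\|F(u_N)\|_2\big)dt,\qquad\eps_N=\int_I\|e_N(u_N)\|_2\,dt .
\]
By Fubini's theorem, (P) and Lemma~\ref{lem.gauss},
\[
\sup_N\E[B_ND_N]<\infty,\qquad\E[\eps_ND_N]\to0 .
\]
Since $1/D_N\to1/D$ in probability, $B_N$ is bounded in probability and $\eps_N\to0$ in probability. Lemma~\ref{lem.gronwall} now gives
\[
\sup_I\|u_N-u_L\|_2\le e^{k(B_N+B_L)}(\eps_N+\eps_L)\longrightarrow0
\]
in probability as $N,L\to\infty$. Thus $u_N-e^{-itH}f$ converges in probability in $C(I;L^2)$ to a measurable limit $v$. We set $u=e^{-itH}f+v$.

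\emph{Step 2: bounds on the limit.} Fix $t\in I$, and let $\nu_t$ be the image of $D\mu$ under $f\mapsto u(t)$. If $\Psi\ge0$ is bounded and continuous, then (P) and Fatou's lemma, along an almost surely convergent subsequence, give
\[
\int\Psi\,d\nu_t\le K\|\Psi\|_{L^2(\mu)} .
\]
This extends to all Borel $\Psi\ge0$, by the density of bounded continuous functions in $L^2(\mu+\nu_t)$ and monotone convergence. We integrate in $t$ and use Lemma~\ref{lem.gauss}(ii). As $D>0$, we find that for each $0<s<1/2$, almost surely,
\[
B:=\int_I\big(\|u\|_\infty^{k-1}+\|F(u)\|_{\cH^s}^2\big)dt<\infty .
\]

\emph{Step 3: the equation.} By \eqref{lip},
\[
\|F(u_N)-F(u)\|_{L^1(I;L^2)}\le k(B_N+B)\sup_I\|u_N-u\|_2\longrightarrow0
\]
in probability. Since also $\eps_N\to0$, we can pass to the limit in Duhamel's formula for $u_N$ along a subsequence. This gives \eqref{duhamel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.flow}(i) and (ii)]
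Apply Proposition~\ref{prop.exist} on $[-T,T]$ for every integer $T$. By uniqueness the solutions fit together, so $\mu(\Sigma)=1$. If $u$ is a solution on $\R$, then $u(\cdot+t_0)$ is a solution with datum $u(t_0)$. Hence $\Phi(t_0)\Sigma\subset\Sigma$ and $\Phi(t+t_0)=\Phi(t)\Phi(t_0)$, which proves (i).

Since $e^{-itH}$ preserves $\mu$, Lemma~\ref{lem.gauss}(ii) and Fubini's theorem give
\begin{equation}\label{linear}
e^{-itH}f\in L^{k-1}_{\rm loc}(\R;L^\infty)\qquad\text{almost surely}.
\end{equation}
Together with \eqref{duhamel} and $F(u)\in L^2_{\rm loc}(\R;\cH^s)$, this shows that $u-e^{-itH}f\in X_T$. Let $\tilde u\in e^{-itH}f+X_T$ be another distributional solution with datum $f$. On $[-T,T]$ we have $\tilde u\in L^{k-1}_tL^\infty_x$ and $\tilde u-u\in C_tL^2_x$. By \eqref{lip}, $F(\tilde u)-F(u)\in L^1_tL^2_x$. So $\tilde u$ is a solution in the sense of Definition~\ref{def.sol}, and $\tilde u=u$.
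\end{proof}

\section{Invariance of the measures and growth of the solutions}\label{sec.inv}

\begin{proof}[Proof of Theorem~\ref{thm.flow}(iii)]
Take $\psi$ and $\eta$ bounded and continuous in \eqref{invN}. Then $\psi(\Phi_N(t)f)$ converges boundedly in probability, by Proposition~\ref{prop.exist}, and $\eta(M_N)e^{-W_N}$ converges in $L^1(\mu)$. Hence
\begin{equation}\label{inv}
\int\psi(\Phi(t)f)\,\eta(M(f))\,d\rho_*(f)=\int\psi\,\eta(M)\,d\rho_* .
\end{equation}
Bounded continuous functions determine finite Borel measures, so \eqref{inv} holds for bounded Borel $\psi$. In particular preimages of null sets are null, and \eqref{inv} holds for all bounded measurable $\psi$. Since $\Phi(t)A=\Phi(-t)^{-1}A$, the choice $\eta=1$ gives the invariance of $\rho_*$. The choice $\eta(x)=\min(\zeta(x)e^{x^4},j)$ gives, as $j\to\infty$, that of $\rho$.
\end{proof}

The renormalized mass is conserved, in the sense that
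\begin{equation}\label{mass}
\text{for every }t,\qquad M(\Phi(t)f)=M(f)\quad\text{almost surely}.
\end{equation}
Indeed, let $\psi=\arctan M$. By \eqref{inv} with $\eta=\arctan$ and with $\eta=1$, the functions $(\psi\circ\Phi(t))\psi$, $(\psi\circ\Phi(t))^2$ and $\psi^2$ have the same integral against $\rho_*$. Thus $\int(\psi\circ\Phi(t)-\psi)^2d\rho_*=0$.

\begin{proof}[Proof of Theorem~\ref{thm.flow}(iv)]
We may assume that $p\ge\max(k+1,8)$, since $x^{1/p'}\le1+x^{1/p}$ for $p'\ge p$ and $x\ge0$. The proof rests on the fact that $\|u\|^2_{\cH^{-\sigma}}$ very rarely exceeds $M(u)$ by much. Indeed,
\[
Q(u):=\|u\|_{\cH^{-\sigma}}^2-M(u)=\sum_na_n\lambda_n^{-2\sigma}-\sum_n(1-\lambda_n^{-2\sigma})\big(|c_n|^2-a_n\big).
\]
By \eqref{laplace} and Fatou's lemma, $\mu(Q>\lambda)\le\exp(Cm+C_qm^q-m\lambda)$. With $m=\lambda^p$ and $q<1+1/p$, this is at most $\exp(-\lambda^{p+1}/2)$ for large $\lambda$. So $\Gamma=\exp(Q_+^{p/2})$ has finite moments of all orders under $\mu$.

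For almost every $f$, put $u(t)=\Phi(t)f$ and
\[
R(t)=\big(\|u(t)\|_{\cH^{-\sigma}}-|M(f)|^{1/2}\big)_+,\qquad\phi(t)=\frac{e^{R(t)^p}}{1+t^2},\qquad Z(f)=\sup_{t\in\R}\phi(t).
\]
By \eqref{duhamel}, $R$ is locally absolutely continuous and $|R'|\le\|F(u)\|_2$. By \eqref{mass}, for each $t$ we have $e^{R(t)^p}\le\Gamma(u(t))$ almost surely. Since $R^{p-1}\le e^{R^p}$, it follows that almost surely
\[
1\le Z\le\phi(0)+\int_\R|\phi'|\,dt\le\Gamma(f)+C\int_\R\big(1+\|F(u(t))\|_2\big)\Gamma(u(t))^2\,\frac{dt}{1+t^2} .
\]
The invariance of $\rho_*$ and H\"older's inequality give $\int Z\,d\rho_*<\infty$. As $R(t)^p\le\ln Z+2\ln(1+|t|)$, the bound in (iv) holds with
\[
\Lambda=|M|^{1/2}+(\ln Z)^{1/p},
\]
where we set $\Lambda=\infty$ on the exceptional null set.

It remains to estimate the tail of $\Lambda$ under $\mu$. For $|M|^{1/2}$ this is Lemma~\ref{lem.mass}. For $\lambda\ge1$, the inequality $W>\lambda^p$ forces $\|f\|_{k+1}>\lambda/2$ or $|M|>\lambda^2/2$. By Lemmas~\ref{lem.gauss}(i) and~\ref{lem.mass}, and since $d\mu=e^Wd\rho_*$,
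\[
\mu(\ln Z>2\lambda^p)\le\mu(W>\lambda^p)+e^{\lambda^p}\rho_*\big(Z>e^{2\lambda^p}\big)\le Ce^{-c\lambda^2}+Ce^{-\lambda^p}.
\]
This completes the proof of Theorem~\ref{thm.flow}, and therefore of Theorem~\ref{main}.
\end{proof}

\begin{rema}
In the defocusing case, the proofs of (i) and of the invariance of $\rho$ apply when $x^2$ is replaced by a continuous potential $P\ge0$ with $P(x)\ge c|x|^a$ for large $|x|$, where $a>1$. Indeed, $\lambda_n^2\ge c\,n^{2a/(a+2)}$, so $\mu$ is still carried by $\cH^{-1}$. The first bound in \eqref{green} becomes $C\jap{x}^{-a/2}$, with the same proof. Lemma~\ref{lem.gauss} then holds for $r\ge4$ and with $L^2$ in place of $\cH^s$. This suffices for existence and invariance, with $V_N$ in place of $W_N$. It covers the large powers for which invariance was left open in \cite[Section~2.4]{DR}.
\end{rema}

\section{Proof of Theorem~\ref{thm.scat}}\label{sec.scat}

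Let $k\ge5$, $\kappa_0=1$, $I=[-\pi/4,\pi/4]$ and $b(t)=\cos^{(k-5)/2}(2t)$. We first check (P). Along the solutions of \eqref{galerkin},
\[
\frac d{dt}J_N(t,c(t))=b'(t)V_N(u(t)),
\]
and $t\,b'(t)\le0$. Therefore
\[
\frac12\sum_{n\le N}\lambda_n^2|c_n(t)|^2\le J_N(t,c(t))\le\frac12\sum_{n\le N}\lambda_n^2|c_n(0)|^2+V_N(f).
\]
By Liouville's theorem, $\E[\Psi(\Phi_N(t)f)e^{-V_N(f)}]\le\E\Psi$ for all Borel $\Psi\ge0$. So (P) holds with $D_N=e^{-V_N}$. Proposition~\ref{prop.exist} gives, for almost every $f$, a solution $u$ of \eqref{nlsb} on $I$ with $F(u)\in L^2(I;\cH^s)$.

For $|t|<\pi/4$, let $\tau=\frac12\tan(2t)$, and define the lens transform by
\[
(\cL_tg)(x)=\cos^{-1/2}(2t)\,g\Big(\frac x{\cos(2t)}\Big)e^{-ix^2\tan(2t)/2}.
\]
It satisfies the classical identity $\cL_te^{i\tau\partial_x^2}=e^{-itH}$, see for instance \cite{Ca}. Set $U(\tau)=\cL_t^{-1}u(t)$. From $\cL_tF(U)=\cos^{(k-1)/2}(2t)F(u)$ and $d\tau=\cos^{-2}(2t)\,dt$, we get
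\[
e^{-i\tau\partial_x^2}F(U(\tau))\,d\tau=b(t)e^{itH}F(u(t))\,dt .
\]
Hence \eqref{duhamel} becomes Duhamel's formula for \eqref{free}, and
\[
U(\tau)=e^{i\tau\partial_x^2}\big(f+g(t)\big),\qquad g(t)=-i\int_0^tb(t')e^{it'H}F(u(t'))\,dt' .
\]

The group $e^{i\tau\partial_x^2}$ is strongly continuous on $L^2$ and on $\cH^1$, with norms $1$ and $O(\jap{\tau})$. By interpolation it is strongly continuous on $\cH^s$, with norm $O(\jap{\tau}^s)$. Thus $U-e^{i\tau\partial_x^2}f\in C(\R;\cH^s)$. Since $\cL_t$ multiplies $L^\infty$ norms by $\cos^{-1/2}(2t)$, Definition~\ref{def.sol} and \eqref{linear} show that $U$ and $e^{i\tau\partial_x^2}f$ belong to $L^{k-1}_{\rm loc}(\R;L^\infty)$. Uniqueness follows as in Theorem~\ref{thm.flow}(ii), because Lemma~\ref{lem.gronwall} uses only that the linear group is unitary on $L^2$.

Finally, put $g_\pm=g(\pm\pi/4)\in\cH^s$. We have $\pi/4-|t|\le1/(4|\tau|)$. By the Cauchy--Schwarz inequality, for $\pm\tau\ge1$,
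\[
\big\|U(\tau)-e^{i\tau\partial_x^2}(f+g_\pm)\big\|_{\cH^s}\le C|\tau|^s\|g(t)-g_\pm\|_{\cH^s}\le C|\tau|^{s-1/2}\|F(u)\|_{L^2(I;\cH^s)} .
\]
This proves Theorem~\ref{thm.scat}. \qed

\end{document}
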